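\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\J}{\mathcal{J}^+}
\newcommand{\Jc}{\mathcal{J}_c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Local completeness of null infinity and trapped surfaces in generalized black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Costa e Silva, Flores and Herrera showed that, under the null convergence condition, closed trapped surfaces are hidden from the null infinity of the causal boundary if it is {\em ample} and {\em past-complete}. The second condition is global: it constrains every generator of the horizon of every point at infinity. We prove that in causally simple spacetimes it can be replaced by completeness of the null rays in an arbitrarily small region near each point of a dense subset of null infinity. This local condition is automatic at a smooth conformal infinity, and it can hold when past-completeness fails at every point. The proof rests on two estimates for spacetime volume. We also treat outer trapped and weakly trapped surfaces. For conformal boundaries of any causal character, we prove an invisibility theorem in which causal simplicity is required only of the physical spacetime.
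\end{abstract}

\section{Introduction}

A basic result of black hole theory says that a closed trapped surface cannot be seen from infinity \cite[Section 9.2]{HE}. The usual proof finds a null geodesic which leaves the surface, stays on the boundary of its future, and ends at infinity. That geodesic is complete and has no focal points, which contradicts the focusing theorem. The difficulty is to produce the geodesic, and this has required global hypotheses on the way the spacetime is attached to its boundary (see \cite{Claudel} for a critical discussion).

Costa e Silva, Flores and Herrera \cite{CFH} removed the need for a conformal boundary. They defined a future null infinity $\J$ inside the causal boundary, or c-boundary \cite{GKP,FHS}, of any strongly causal spacetime, together with a black hole region $B^+$. (A version with a different topology appears in \cite{CFH2}.) Their main result \cite[Corollary 5.9]{CFH} places every achronal closed trapped surface in $B^+$, assuming the null convergence condition and two properties of $\J$. The first, {\em ampleness}, prevents the future of a compact set from covering a component of $\J$. De Sitter space shows that something of this kind is needed. The second, {\em past-completeness}, requires every null generator of the boundary of the past of a point of $\J$ to end on $\J$. It cannot be checked near infinity, since a generator may run into a singularity deep in the interior. The appendix of \cite{CFH} shows that without it the geodesic of the usual proof may not exist, even in a globally hyperbolic spacetime.

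The same obstacle occurs for conformal boundaries. The theorems of Chru\'sciel, Galloway and Solis \cite[Theorem 6.1]{CGS} and of Chru\'sciel, Galloway and Ling \cite[Theorem 2.1]{CGL} assume global hyperbolicity or future causal simplicity of the {\em completed} spacetime. In \cite[Theorem 1.2]{CGL} this is reduced to a condition on the physical spacetime when infinity is spacelike. Examples 2.3 and 2.4 of that paper show that the reduction fails when infinity is null or timelike.

We show here that the geodesic is not needed. Our main result (Theorem \ref{main} and Corollary \ref{hidden}) is that, in a causally simple spacetime with ample $\J$, past-completeness can be replaced by a local condition at a dense set of points of $\J$. It is enough that these points are not limits of endpoints of incomplete null rays. Generators are then free to be incomplete. The theorem contains the result of \cite{CFH}. Its conclusion is also stronger: the surface may be immersed and non-achronal, and it lies in the interior of $B^+$.

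The proof is by volume. Suppose that a trapped surface touches the past $P$ of an ideal point. Then the late part of $P$ has finite spacetime volume. If the generator through the point of contact ends before reaching the ideal point, this late part is swept out by past light cones whose vertices are arbitrarily far away. Moving each point halfway to its vertex loses at most a fixed factor of volume. So if the limiting null rays were complete, a fixed amount of volume would escape every compact set, which is impossible.

Section \ref{prelim} recalls the definitions of \cite{CFH} and introduces the local condition. Section \ref{volume} proves the two volume estimates, and section \ref{horizons} combines them. Section \ref{bh} contains the main theorem and its consequences for trapped, outer trapped and weakly trapped surfaces.

Section \ref{conf} deals with conformal boundaries. There the local condition always holds. A separate area estimate extends \cite[Theorem 1.2]{CGL}, for strongly causal extensions, to boundaries of any causal character. The appendix gives a globally hyperbolic spacetime with trapped surfaces to which our theorem applies, although past-completeness fails at every point of $\J$.

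\section{Preliminaries: null infinity on c-boundaries}\label{prelim}

Throughout, $(M^{n+1},g)$, $n\geq 2$, is a smooth, strongly causal spacetime satisfying the {\em null convergence condition}: $\Ric(v,v)\geq 0$ for all null $v$. It is {\em causally simple} if the relation $\leq$ is closed. Globally hyperbolic spacetimes are causally simple, and causally simple ones are causally continuous \cite{MS}. A {\em null ray} is a future-inextendible null geodesic $\gamma:[0,b)\to M$ with achronal image. It is {\em complete} if $b=\infty$. We fix a complete future-directed timelike vector field $X$, with flow $\varphi_\tau$.

A past set is a set $P=I^-(P)$. Its closure in $M$ is $\overline P=\{x: I^-(x)\subset P\}$, its boundary $\partial P$ is achronal, and
\[
J^-(P)=P,\qquad J^-(\overline P)=\overline P,\qquad I^-(\overline P)=P .
\]
The past of a causal curve is an indecomposable past set (IP). An IP $P$ is the past of a chain $x_1\ll x_2\ll\cdots$, so each compact subset of $P$ lies in $I^-(q)$ for some $q\in P$. A terminal IP (TIP) is the past of a future-inextendible timelike curve. If $P$ is a TIP, each point of $\partial P$ is the origin of a null ray contained in $\partial P$, called a {\em generator} \cite{GKP,HE}. By achronality, a null geodesic segment in $\partial P$ continues as a generator, and this is the only generator issuing from its future endpoint.

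A {\em surface} is an immersed spacelike submanifold of codimension two. It need not be compact or achronal. It is {\em closed} if it is compact without boundary. Passing to a double cover if necessary, we assume that it has two independent future null normal fields $\ell^\pm$. For a null normal $\ell$ we write $\chi=g(\nabla\ell,\cdot)$ for the null second fundamental form and $\theta$ for its trace, the expansion. The surface is {\em trapped} if $\theta^\pm<0$, and {\em weakly trapped} if $\theta^\pm\leq 0$. We use the following standard facts \cite{HE,ONeill}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A future causal curve from a surface $S$ to a point $z\notin I^+(S)$ is, up to parametrization, a null geodesic normal to $S$ with no focal point before $z$.
\item\label{F2} Let $a(\lambda)$ be the cross-sectional area element of the null geodesics normal to a surface, or issuing from a point. Up to the first focal or conjugate point we have $\theta=a'/a$ and $\theta'=-|\chi|^2-\Ric(\gamma',\gamma')$, so $a^{1/(n-1)}$ is concave. In particular, if $\theta(0)\leq 0$ then $a(\lambda)\leq a(0)$ on this interval. If $\theta(0)\leq -\kappa<0$, the interval has length at most $(n-1)/\kappa$.
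\end{enumerate}

We say that a set $C$ {\em touches} a past set $P$ if $C\cap P=\emptyset$ and $C\cap\partial P\neq\emptyset$. In that case $I^+(C)\cap\overline P=\emptyset$. So if a surface touches a TIP, every generator issuing from a point of contact is normal to the surface and has no focal points. If the surface is trapped, that generator is incomplete.

\medskip

The points of the c-boundary are certain pairs $(P,F)$ of past and future sets, and it carries the chronological topology \cite{FHS}. The {\em future null infinity} $\J$ of \cite[Definition 4.4]{CFH} consists of the boundary points $(P,F)$ such that
\begin{enumerate}[label=(\roman*)]
\item $(P,F)$ is a future endpoint of a complete, future-regular null ray, and
\item every future-inextendible null geodesic with future endpoint $(P,F)$ is complete.
\end{enumerate}
For such a point $P$ is a TIP. In a causally continuous spacetime, future-regularity is automatic, and a null ray $\gamma$ has endpoint $(P,F)$ exactly when $P=I^-(\gamma)$ \cite[Propositions 2.12 and 2.13]{CFH}. For each $x\in M$ the set $\{(P,F): x\in P\}$ is open \cite[Theorem 2.4]{CFH}.

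We assume $\J\neq\emptyset$ whenever black holes are discussed, and write $I^-(\J)\subset M$ for the union of the sets $P$ with $(P,F)\in\J$. About the black hole region we need only the following identities \cite[Proposition 5.3]{CFH}:
\begin{equation}\label{B}
\overline{B^+}=M\setminus I^-(\J),\qquad \operatorname{int}B^+=M\setminus\overline{I^-(\J)} .
\end{equation}

\begin{definition}[{\cite[Definition 5.6]{CFH}}]
$\J$ is {\em ample} if, for each compact $C\subset M$ and each connected component $\J_0$ of $\J$, the set $\{(P,F)\in\J_0:\overline P\cap C=\emptyset\}$ is non-empty and open in $\J_0$. It is {\em past-complete} if, for each $(P,F)\in\J$, every generator of $\partial P$ ends on $\J$.
\end{definition}

We have stated past-completeness in the form in which it is used in the proof of \cite[Theorem 5.8]{CFH}. By (ii), it makes all these generators complete. We now weaken it.

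\begin{definition}\label{local}
A TIP $P$, or a point $(P,F)\in\J$,
\begin{enumerate}[label=(\alph*)]
\item has a {\em complete horizon} if every generator of $\partial P$ is complete;
\item is {\em locally past-complete} if there is $x\in P$ such that every null ray $\gamma$ with $x\in I^-(\gamma)\subset P$ is complete.
\end{enumerate}
$\J$ is {\em weakly past-complete} if the points satisfying at least one of (a) and (b) are dense in each component of $\J$.
\end{definition}

Past-completeness implies weak past-completeness. Condition (b) involves only the region $I^+(x)\cap\overline P$, where $x$ may be taken as late in $P$ as we wish. It has a simple topological criterion.

\begin{proposition}\label{interior}
A TIP $P$ is locally past-complete if it is not a limit, in the future chronological topology, of pasts of incomplete null rays. If $M$ is causally simple, this holds whenever the TIPs occurring in $\J$ form a neighborhood of $P$ in the future c-boundary.
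\end{proposition}

\begin{proof}
Let $x_k$ be a chain generating $P$. If (b) fails, there are incomplete null rays $\gamma_k$ with $x_k\in I^-(\gamma_k)\subset P$. The lower and upper set limits of $I^-(\gamma_k)$ both equal $P$, so $I^-(\gamma_k)\to P$. In a causally simple spacetime, (ii) shows that no $I^-(\gamma_k)$ occurs in $\J$.
\end{proof}

\section{Two volume estimates}\label{volume}

Both estimates use the following identity. Let $\gamma$ be a null geodesic, and let $Y,Y_1,\dots,Y_{n-1}$ be the fields of variations of $\gamma$ through affinely parametrized null geodesics. Their inner products with $\gamma'$ are constant. If $g(Y_i,\gamma')=0$ for all $i$, computing in a null frame gives
\begin{equation}\label{jac}
|\vol(Y,\gamma',Y_1,\dots,Y_{n-1})|=|g(Y,\gamma')|\,a,\qquad a=\sqrt{\det g(Y_i,Y_j)} .
\end{equation}

The first estimate bounds the volume between the futures of two nearby trapped discs. Finite volume as a signature of black holes was proposed by Garc\'ia-Heveling \cite{GH}, whose Conjecture 4.3 concerns the whole future of a trapped surface. We need only a thin layer of that future.

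\begin{lemma}\label{slab}
Let $M$ be causally simple. Let $D$ be a compact embedded $(n-1)$-disc such that $D_\tau=\varphi_\tau(D)$ is spacelike and trapped for $\tau\in[-\delta,0]$. Let $P$ be a past set disjoint from $D$ and from the edges $\partial D_\tau$, $\tau\in[-\delta,0]$. Then
\[
\vol\big(P\cap J^+(D_{-\delta})\big)<\infty .
\]
\end{lemma}

\begin{proof}
Normalize the null normals $\ell^\pm_\tau$ of $D_\tau$ by $g(X,\ell^\pm_\tau)=-1$. By compactness their expansions are at most $-\kappa<0$.

Let $z\in P\cap J^+(D_{-\delta})$. Since $\leq$ is closed, there is a largest $\tau\in[-\delta,0]$ with $z\in J^+(D_\tau)$. We have $\tau<0$, because $D\cap P=\emptyset$. Maximality then gives $z\notin I^+(D_\tau)$. A point of $D_\tau\cap J^-(z)$ lies in $P$, so it is not on the edge. By \ref{F1} and \ref{F2}, $z$ has the form
\[
\Phi^\pm(\tau,y,\lambda)=\exp_{\varphi_\tau(y)}(\lambda\ell^\pm_\tau),\qquad y\in D,\quad 0\leq\lambda\leq (n-1)/\kappa,
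\]
with no focal point of $D_\tau$ before $\lambda$.

Apply (\ref{jac}) with $Y=\partial_\tau\Phi^\pm$, for which $Y(0)=X$. At such parameter values, \ref{F2} shows that the Jacobian of $\Phi^\pm$ is at most the area element of $D_\tau$. By the area formula, the volume in question is at most $2(n-1)\kappa^{-1}\int_{-\delta}^0\area(D_\tau)\,d\tau$.
\end{proof}

The second estimate is a measure contraction inequality for the region swept out by a moving light cone. The comparison on a single cone is well known \cite{Grant}, and versions using optimal transport on null hypersurfaces appear in \cite{Ketterer,CMM}.

\begin{lemma}\label{mid}
Let $M$ be causally simple and let $c:[0,1]\to M$ be a smooth curve. Let $E\subset J^-(c(1))\setminus J^-(c(0))$ be a compact set disjoint from $c$. Then there is a measurable set $E'$ with
\[
\vol(E')\geq 2^{-n}\vol(E),
\]
each point of which is the affine midpoint of an achronal future-directed null geodesic segment from $E$ to $c$.
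\end{lemma}

\begin{proof}
For $z\in E$ put $s(z)=\min\{s: z\leq c(s)\}$. Since $\leq$ is closed, this function is well defined, positive and lower semicontinuous. By minimality $z\not\ll c(s(z))$, so the two points are joined by an achronal null segment.

Let $\mathcal N$ be the $(n+1)$-manifold of pairs $(s,v)$, where $v$ is a past-directed null vector at $c(s)$ in the domain of $\exp$. Put $\Psi_t(s,v)=\exp(tv)$, and consider the Borel set
\[
Z=\{(s,v)\in\mathcal N:\ \exp(v)\in E,\ s(\exp v)=s\}.
\]
Then $\Psi_1(Z)=E$. Define $E'=\Psi_{1/2}(Z)$.

We claim that $\Psi_{1/2}$ is injective on $Z$. Suppose that $(s,v),(s',v')\in Z$ have the same image $m$. Then $\exp(v)\leq m\leq c(s')$, so $s\leq s'$, and by symmetry $s=s'$. If the two geodesics had different directions at $m$, the corner would give $\exp(v)\ll c(s)$, which is false. So they are parametrizations of one geodesic. By causality it passes only once through each of $c(s)$ and $m$, and hence $v=v'$.

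Now fix $(s,v)\in Z$ and let $\gamma(t)=\exp(tv)$. Choose a basis of $T_{(s,v)}\mathcal N$ consisting of a vector that projects to $\partial_s$, the radial vector $v$, and $n-1$ orthonormal vectors orthogonal to $v$. The map $d\Psi_t$ sends it to $Y(t)$, $t\gamma'(t)$, $Y_1(t),\dots,Y_{n-1}(t)$, where $Y(0)=c'(s)$ and $Y_i(0)=0$. By (\ref{jac}), the Jacobian in this basis is
\[
\operatorname{Jac}\Psi_t=t\,|g(c'(s),v)|\,a(t).
\]
The segment $\gamma|_{[0,1]}$ is achronal, so no point of $\gamma|_{(0,1)}$ is conjugate to $\gamma(0)$. By \ref{F2}, $a(1/2)\geq 2^{1-n}a(1)$. Thus $\operatorname{Jac}\Psi_{1}\leq 2^{n}\operatorname{Jac}\Psi_{1/2}$ on $Z$. The area formula and injectivity now give
\[
\vol(E)\leq\int_Z\operatorname{Jac}\Psi_1\leq 2^n\int_Z\operatorname{Jac}\Psi_{1/2}=2^n\vol(E').\qedhere
\]
\end{proof}

\section{Terminal past sets touched by trapped surfaces}\label{horizons}

We begin with two elementary lemmas.

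\begin{lemma}\label{disc}
Suppose that a trapped surface touches a past set $P$ at $p$. Then there are a compact embedded disc $D\ni p$ and $\delta>0$ such that $D\cap P=\emptyset$, the discs $D_\tau=\varphi_\tau(D)$ are trapped for $|\tau|\leq\delta$, and $\overline P$ is disjoint from the compact set
\[
K=D_\delta\cup\bigcup_{|\tau|\leq\delta}\partial D_\tau .
\]
\end{lemma}

\begin{proof}
If $y\notin P$ and $\tau>0$, then $\varphi_\tau(y)\notin\overline P$. Take a small disc around $p$ in the surface, and let $D$ be its image under $y\mapsto\varphi_{h(y)}(y)$, where $h\geq 0$ is small in $C^2$ and vanishes only at $p$. Then $D$ is trapped and $D\cap\overline P=\{p\}$. Any sufficiently small $\delta$ works.
\end{proof}

\begin{lemma}\label{escape}
If a null ray $\gamma$ is contained in $J^-(r)$, then $\gamma(0)\ll r$.
\end{lemma}

\begin{proof}
Suppose not. For each $\lambda>0$, the segment $\gamma|_{[0,\lambda]}$ followed by a causal curve to $r$ is then an unbroken null geodesic. Since $\gamma$ is inextendible, $r=\gamma(\lambda')$ for some $\lambda'\geq\lambda$. As $\lambda$ is arbitrary, $\gamma$ passes through $r$ more than once, which violates causality.
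\end{proof}

The next theorem is the central step. It makes no assumption on the c-boundary or its topology, and the surface can be arbitrarily small.

\begin{theorem}\label{singular}
Let $M$ be causally simple. Suppose that a trapped surface touches a TIP $P$ at $p$, and let $\sigma$ be a generator issuing from $p$. Then $\sigma$ is incomplete, and at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $I^-(\sigma)=P$;
\item there is $x\in P$ such that almost every point of $P\cap I^+(x)$ is the origin of an incomplete null ray contained in $\overline P$.
\end{enumerate}
In particular, $P$ is not locally past-complete.
\end{theorem}

\begin{proof}
We saw in section \ref{prelim} that $\sigma$ is incomplete. Put $P'=I^-(\sigma)\subset P$, and assume $P'\neq P$.

\smallskip
{\em Step 1: a region of finite volume.} Take $D$ and $\delta$ from Lemma \ref{disc}. The point $\varphi_{-\delta}(p)$ lies in $P$. Choose $x\in P$ in the chronological future of both this point and a point of $P\setminus P'$. Put $W=P\cap I^+(x)$. Then $W\cap P'=\emptyset$, and $\vol(W)<\infty$ by Lemma \ref{slab}.

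For each $L$, the origins of null rays in $\overline P$ with $g(X,\gamma'(0))=-1$ and affine length at most $L$ form a closed set. Indeed, achronality and containment in $\overline P$ pass to limits, and the length of the maximal domain is lower semicontinuous. So the set of points of $W$ from which {\em every} null ray contained in $\overline P$ is complete is a Borel set. Let $E$ be a compact subset of it. To prove (ii) it suffices to show that $\vol(E)=0$.

\smallskip
{\em Step 2: sweeping $E$ from far away.} Let $w_1\ll w_2\ll\cdots$ be a chain generating $P'$. Choose $q_k\in P$ with $E\cup\{w_k\}\subset I^-(q_k)$, and a smooth timelike curve $c_k$ from $w_k$ to $q_k$. This curve lies in $P$. Since $E\cap P'=\emptyset$,
\[
E\subset J^-(q_k)\setminus J^-(w_k).
\]

Each compact set meets only finitely many of the $c_k$. Otherwise, along a subsequence, points $r_k\in c_k$ converge to some $r\in\overline P$. We have $w_j\leq r_k$ for $k\geq j$, so $w_j\leq r$ for all $j$. Hence $\sigma\subset\overline{P'}\subset J^-(r)$. Lemma \ref{escape} gives $p\ll r$, and so $p\in P$, a contradiction.

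In particular $c_k$ misses $E$ for large $k$. Lemma \ref{mid} provides sets of midpoints $E'_k$ with
\begin{equation}\label{lower}
\vol(E'_k)\geq 2^{-n}\vol(E),\qquad E'_k\subset J^+(E)\cap J^-(c_k)\subset W .
\end{equation}

\smallskip
{\em Step 3: the midpoints escape.} We claim that each compact set meets only finitely many of the $E'_k$. If not, then along a subsequence there are achronal null segments $\gamma_k:[0,b_k]\to P$ from $E$ to $c_k$, with $g(X,\gamma_k'(0))=-1$, whose midpoints $m_k=\gamma_k(b_k/2)$ converge to some $m\in M$. We may assume that $\gamma_k'(0)$ converges. Let $\gamma:[0,b)\to M$ be the maximal geodesic with the limiting initial vector.

By Step 2, the endpoints $\gamma_k(b_k)$ have no accumulation point. Hence $\liminf b_k\geq b$. It follows that $\gamma$ is achronal and contained in $\overline P$. It starts on $E$, so $b=\infty$ by the choice of $E$, and therefore $b_k\to\infty$.

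For fixed $\lambda$ we now have $\gamma_k(\lambda)\leq m_k$ for large $k$. Thus $\gamma\subset J^-(m)$, and Lemma \ref{escape} gives $\gamma(0)\ll m$. But then $\gamma_k(0)\ll m_k$ for large $k$, contrary to the achronality of $\gamma_k$. This proves the claim.

Since $W$ has finite volume, the claim implies $\vol(E'_k)\to 0$. By (\ref{lower}), $\vol(E)=0$, which proves (ii).

\smallskip
For the last assertion, let $x'\in P$. We need an incomplete null ray $\gamma$ with $x'\in I^-(\gamma)\subset P$. In case (i), take $\sigma$. In case (ii), take an incomplete ray in $\overline P$ starting in the non-empty open set $P\cap I^+(x)\cap I^+(x')$.
\end{proof}

For surfaces with only one controlled expansion we shall use the following observation.

\begin{lemma}\label{oneside}
Let $P$ be a TIP which no trapped surface touches. If a surface $S$ touches $P$ at $p$, and $\sigma$ is a generator issuing from $p$, then the expansion of $S$ along $\sigma'(0)$ is non-negative.
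\end{lemma}

\begin{proof}
Suppose it is negative, and extend $\sigma'(0)$ to a null normal field $\ell$ near $p$. For small $\lambda>0$, the map $(y,\mu)\mapsto\exp(\mu\ell(y))$ embeds a neighborhood of $(p,\lambda)$ as a null hypersurface with negative expansion. This hypersurface lies in $J^+(S)$, so it misses $P$.

Let $h$ be a function on $S$ with a non-degenerate minimum $h(p)=0$, and consider the cross-sections $\mu=\lambda-Nh(y)$. They all pass through $\sigma(\lambda)\in\partial P$ with the same tangent space. Let $k$ be their second future null normal at that point. Compared with $N=0$, the trace of the vector-valued second fundamental form changes there by $-N(\Delta h)\sigma'(\lambda)$, where $\Delta$ is the Laplacian of the section $\mu=\lambda$. So the expansion along $k$ changes by $N(\Delta h)\,g(\sigma',k)$, which tends to $-\infty$ as $N\to\infty$. For large $N$, a small piece of the cross-section is a trapped surface touching $P$, a contradiction.
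\end{proof}

\section{Trapped surfaces and generalized black holes}\label{bh}

We now pass from a single TIP to all of null infinity.

\begin{theorem}\label{main}
Let $\J$ be ample, and assume one of the following:
\begin{enumerate}[label=(H\arabic*)]
\item $M$ is causally simple and $\J$ is weakly past-complete;
\item the points with a complete horizon are dense in each component of $\J$.
\end{enumerate}
Then, for every $(P,F)\in\J$, no trapped surface touches $P$.
\end{theorem}

\begin{proof}
Suppose that a trapped surface touches $P$ at $p$. Let $\J_0$ be the component of $(P,F)$, and take $D$, $\delta$, $K$ from Lemma \ref{disc}. The set
\[
\mathcal U=\{(Q,G)\in\J_0:\ \varphi_{-\delta}(p)\in Q,\ \ \overline Q\cap K=\emptyset\}
\]
contains $(P,F)$, and it is open in $\J_0$ by ampleness.

Let $(Q,G)\in\mathcal U$. The open set $Q$ meets $D_{-\delta}$ and misses $D_\delta$. So there is a least $\tau\in(-\delta,\delta]$ with $D_\tau\cap Q=\emptyset$. By compactness $D_\tau$ meets $\overline Q$, and it does so away from its edge, which lies in $K$. Thus a trapped surface touches $Q$.

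It follows that no point of $\mathcal U$ has a complete horizon, which contradicts (H2). If $M$ is causally simple, Theorem \ref{singular} shows that no point of $\mathcal U$ is locally past-complete either, which contradicts (H1).
\end{proof}

To apply this we need a point of contact. The following connectedness argument is taken from the proof of \cite[Theorem 5.8]{CFH}.

\begin{lemma}\label{contact}
If $\J$ is ample, every compact set $C$ that meets $I^-(\J)$ touches $P$ for some $(P,F)\in\J$.
\end{lemma}

\begin{proof}
On some component of $\J$, the conditions $P\cap C\neq\emptyset$ and $\overline P\cap C=\emptyset$ define two disjoint, non-empty open sets. By connectedness, some point satisfies neither.
\end{proof}

An {\em outer trapped region} is a compact spacelike hypersurface $T$ whose boundary has negative expansion along the outward future null normal.

\begin{corollary}\label{hidden}
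Under the hypotheses of Theorem \ref{main}, every closed trapped surface and every outer trapped region is contained in $\operatorname{int}B^+$.
\end{corollary}

\begin{proof}
Let $S$ be a closed trapped surface not contained in $\operatorname{int}B^+$. By (\ref{B}) it meets $\overline{I^-(\J)}$. For small $\varepsilon>0$, the surface $\varphi_{-\varepsilon}(S)$ is trapped and meets $I^-(\J)$. Lemma \ref{contact} then contradicts Theorem \ref{main}.

In the same way, an outer trapped region not contained in $\operatorname{int}B^+$ yields an outer trapped region $T$ that touches $P$ for some $(P,F)\in\J$. Let $\sigma$ be a generator issuing from a point of contact $p$. Since $T$ misses $I^-(\sigma(\lambda))\subset P$, every curve in $T$ starting at $p$ has initial velocity $V$ with $g(V,\sigma'(0))\leq 0$. A null vector cannot be orthogonal to a spacelike hyperplane. Hence $p\in\partial T$, and $\sigma'(0)$ is the outward null normal. This contradicts Lemma \ref{oneside}.
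\end{proof}

Past-completeness implies (H2), so Corollary \ref{hidden} contains \cite[Corollary 5.9]{CFH}.

Weakly trapped surfaces can be visible. In the flat spacetime $\mathbb R^{1,1}\times\mathbb T^{n-1}$, with coordinates $(t,y)$ on the first factor, $\J$ consists of the two lines of TIPs $\{t\pm y<s\}$, $s\in\mathbb R$. It is ample and past-complete, yet the totally geodesic tori lie in $I^-(\J)$. We show that a totally geodesic null hypersurface is always present in such a case. The proof is a Hopf barrier argument, in the spirit of Galloway's maximum principle for null hypersurfaces \cite{Galloway}.

\begin{theorem}\label{weak}
Under the hypotheses of Theorem \ref{main}, let $S$ be a closed, connected, weakly trapped surface not contained in $\overline{B^+}$. Then there are $(P,F)\in\J$ and $\ell\in\{\ell^+,\ell^-\}$ such that all the geodesics $\gamma_y(\lambda)=\exp(\lambda\ell(y))$, $y\in S$, are generators of $\partial P$. They form a totally geodesic null hypersurface, along which $\Ric(\gamma_y',\gamma_y')=0$.
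\end{theorem}

\begin{proof}
By (\ref{B}) and Lemma \ref{contact}, $S$ touches $P$ for some $(P,F)\in\J$. Choose $\ell$ so that some $\gamma_y$ is a generator. Fix $\lambda>0$ so small that all the $\gamma_y$ are defined and free of focal points on $[0,\lambda]$. The surface $f(y)=\gamma_y(\lambda)$ misses $P$ and has non-positive expansion along $\gamma_y'$. The set $A=f^{-1}(\partial P)$ is compact and non-empty. For $y\in A$, the segment $\gamma_y|_{[0,\lambda]}$ lies in $\overline P\cap J^+(S)\subset\partial P$. So $\gamma_y$ is a generator, and its continuation is the only generator issuing from $f(y)$.

We claim that $A=S$. For a function $w$ on $S$ that is small in $C^2$, put $f_w(y)=\varphi_{w(y)}(f(y))$. Let $\theta[w]$ be the expansion of $f_w$ along the null normal whose direction is close to $\gamma_y'$, normalized to have product $-1$ with $X$. Then
\[
\theta[w]=\theta[0]+\Delta w+V(w)+qw+O(\|w\|_{C^2}^2),\qquad\theta[0]\leq 0,
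\]
where $\Delta$ is the Laplacian of the metric induced by $f$, $V$ is a smooth vector field, and $q$ is a smooth function.

Suppose $A\neq S$. Since $S$ is connected, it carries a Morse function $h$ with all its critical points outside $A$. For large $N$, the function $\psi=e^{Nh}$ satisfies
\[
\Delta\psi+V(\psi)-|q|\psi>0\quad\text{on }A .
\]
For small $\varepsilon>0$ put $w=\tau-\varepsilon\psi$, where $\tau\geq0$ is the least number for which $f_w(S)$ misses $P$. Then $0<\tau\leq\varepsilon\max\psi$, and $f_w(S)$ touches $P$ at some point $f_w(y_\varepsilon)$. We have $w(y_\varepsilon)\leq 0$, since $f(y_\varepsilon)\notin P$. Hence $|w(y_\varepsilon)|\leq\varepsilon\psi(y_\varepsilon)$, and
\[
\theta[w](y_\varepsilon)\leq-\varepsilon\big(\Delta\psi+V(\psi)-|q|\psi\big)(y_\varepsilon)+O(\varepsilon^2).
\]
Along a sequence $\varepsilon\to0$ we have $y_\varepsilon\to y\in A$, so the right-hand side is eventually negative. The directions of generators issuing from $f_w(y_\varepsilon)$ converge to that of the unique generator issuing from $f(y)$. So they are eventually the normal directions that define $\theta[w]$. This contradicts Lemma \ref{oneside}, and proves the claim.

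Thus every $\gamma_y$ is a generator and has no focal points. Lemma \ref{oneside}, applied to local cross-sections, gives $\theta\geq0$ along each $\gamma_y$. Since $\theta\leq 0$ initially, \ref{F2} forces $\theta=0$, $\chi=0$ and $\Ric(\gamma_y',\gamma_y')=0$.
\end{proof}

\begin{remark}
We do not know whether ampleness alone suffices in a causally simple spacetime. The proofs above show what a counterexample would need. On a non-empty open subset of a component of $\J$, every point would have to be a limit of endpoints of incomplete null rays lying in the closure of its past.
\end{remark}

\section{Application to conformal boundaries}\label{conf}

As in \cite[Definition 3.1]{CFH}, let $M$ be an open subset of a strongly causal spacetime $(\tilde M,\tilde g)$, with $\tilde g=\Omega^2g$ on $M$. Let $\Jc$ be a connected smooth hypersurface in the topological boundary of $M$. Assume that near each point of $\Jc$:
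\begin{itemize}
\item $\Omega$ extends smoothly, with $M=\{\Omega>0\}$ and $\Jc=\{\Omega=0\}$;
\item there is a future timelike vector field $\tilde X$ with $\tilde X(\Omega)<0$.
\end{itemize}
The hypersurface $\Jc$ may be spacelike, null, timelike or of mixed type. By a partition of unity we take $\tilde X$ to be defined on a neighborhood of $M\cup\Jc$, and denote its flow by $\tilde\varphi_r$.

\begin{proposition}\label{auto}
If a future-directed timelike curve $c$ in $M$ has an endpoint $q\in\Jc$, then $P=I^-(c)$ is locally past-complete.
\end{proposition}

\begin{proof}
Let $U$ be a small, relatively compact, causally convex neighborhood of $q$ in $\tilde M$, and let $x\in c\cap U$. Then $I^+(x)\cap P\subset U$. A null ray with $x\in I^-(\gamma)\subset P$ eventually lies in $I^+(x)\cap\overline P\subset\overline U$. By non-imprisonment in $\tilde M$, it reaches $\{\Omega=0\}$ at a finite value $\tilde\lambda_0$ of its $\tilde g$-affine parameter. Along it $\Omega\leq C(\tilde\lambda_0-\tilde\lambda)$, so its $g$-affine length $\int\Omega^{-2}d\tilde\lambda$ is infinite (compare \cite[Theorem 4.3]{CFH}).
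\end{proof}

So the completeness hypothesis in (H1) is automatic at points of $\J$ that come from a conformal infinity. In this setting one can also dispense with the openness clause of ampleness, and the exceptional case of Theorem \ref{weak} disappears. We use the idea, going back to \cite[Section 9.2]{HE}, that a wave front of bounded area cannot reach infinity. We integrate over the front, so that no generator is required to arrive at $\Jc$.

\begin{theorem}\label{conformal}
Suppose that $J^+(K)$ is closed in $M$ for every compact $K\subset M$, as is the case when $M$ is causally simple. Let $S\subset M$ be a closed weakly trapped surface. Then the set
\[
\mathcal V=I^+(S,M\cup\Jc)\cap\Jc
\]
is either empty or of full measure in $\Jc$. In particular, if $\mathcal V$ is not dense in $\Jc$, then $S$ is disjoint from $I^-(\Jc,M\cup\Jc)$.
\end{theorem}

\begin{proof}
Below, $I^+(S)$ and $J^+(S)$ are taken in $M$. Let $c:[0,1]\to M\cup\Jc$ be a timelike curve from $S$ to $q\in\Jc$. For small $r>0$, the curve $s\mapsto\tilde\varphi_{-rs}(c(s))$ is timelike and lies in $M$. Hence $q\in\mathcal V$ if and only if $\tilde\varphi_{-r}(q)\in I^+(S)$ for some small $r>0$, and then also for all smaller $r>0$. In particular $\mathcal V$ is open.

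Near a point of $\Jc$, use coordinates $(z,r)\mapsto\tilde\varphi_{-r}(z)$, where $z\in\mathbb R^n$ are coordinates on $\Jc$. In this chart choose a relatively compact, causally convex neighborhood $U$ of the point, disjoint from $S$, and a function $t$ with timelike gradient near $\overline U$. Choose a cylinder $O\times(-r_0,r_0)\subset U$ around the point, with $O$ a ball. Since $\Jc$ is connected, it suffices to prove that $\mathcal V\cap O$ is empty or has full measure in $O$.

Let $H=\partial I^+(S)=J^+(S)\setminus I^+(S)$, and let $\mathcal H^n$ be the Euclidean Hausdorff measure of the chart. We first show that
\begin{equation}\label{finite}
\int_{H\cap U}\Omega^{1-n}\,d\mathcal H^n<\infty .
\end{equation}
By causal convexity, the geodesic issuing from $y\in S$ along $\ell^\pm$ meets $U\cap\{t=s\}$ at most once, and transversally. Call that point $\beta^\pm(y,s)$. The maps $\beta^\pm$ are smooth on open subsets of $S\times t(U)$. By \ref{F1}, $H\cap U$ is covered by their values at parameters with no earlier focal point.

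The vector $\partial_s\beta^\pm$ is null with $dt(\partial_s\beta^\pm)=1$, so its Euclidean length is bounded. The images under $d\beta^\pm$ of an orthonormal frame of $S$ are tangent to $\{t=s\}$. At the parameters in question they span $g$-area at most $1$, by \ref{F2}, and hence $\tilde g$-area at most $\Omega^{n-1}$. On the level sets of $t$, the metric $\tilde g$ is uniformly equivalent to the Euclidean one. So the Euclidean Jacobian of $\beta^\pm$ is at most $C\Omega^{n-1}$. As $S$ is compact and $t(U)$ is bounded, the area formula gives (\ref{finite}).

Now suppose that $\mathcal V\cap O\neq\emptyset$ and that $O\setminus\mathcal V$ has positive measure. Since $\mathcal V$ is open, there are a compact set $A\subset O\setminus\mathcal V$ of positive measure and a vector $e\in\mathbb R^n$ with $A+e\subset\mathcal V\cap O$. By compactness there is $r_1\in(0,r_0)$ such that, for $z\in A$ and $0<r<r_1$,
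\[
(z,r)\notin I^+(S),\qquad (z+e,r)\in I^+(S).
\]
The coordinate segment between these two points therefore meets $H$.

Let $\pi$ be the orthogonal projection along $e$. It is $1$-Lipschitz and preserves $r$, and $\pi(H\cap U)\supset\pi(A)\times(0,r_1)$. By Fubini's theorem $\mathcal H^{n-1}(\pi(A))>0$. Since $\Omega\leq Cr$ on $U\cap M$ and $n\geq 2$,
\[
\int_{H\cap U}\Omega^{1-n}\,d\mathcal H^n\ \geq\ C^{1-n}\,\mathcal H^{n-1}(\pi(A))\int_0^{r_1}r^{1-n}\,dr=\infty .
\]
This contradicts (\ref{finite}).
\end{proof}

\begin{remark}
When $\Jc$ is spacelike, $J^+(S,M\cup\Jc)$ is closed \cite[Lemma 2.2]{CGL}. If it does not contain all of $\Jc$, then $\mathcal V$ is not dense. So for strongly causal extensions Theorem \ref{conformal} recovers \cite[Theorem 1.2]{CGL}. It also covers null and timelike boundaries, for which that lemma fails.
\end{remark}

\section*{Appendix}

We construct a globally hyperbolic spacetime which satisfies the null convergence condition and contains closed trapped surfaces. Its null infinity is ample and weakly past-complete, but {\em no} point of $\J$ has a complete horizon.

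Let $\eta$ be the Minkowski metric on $\mathbb R^4$, with coordinates $(t,x,y,z)$, and put $\rho=\sqrt{x^2+y^2}$. Let $\alpha$ be a smooth, even, convex function with $\alpha(s)=|s|$ for $|s|\geq1$ and $\alpha(s)>|s|$ for $|s|<1$. Let $\xi$ be a smooth convex function which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For a constant $N>0$, define
\[
M=\{t<\min(\rho,2)\},\qquad g=\Omega^{-2}\eta,\qquad \Omega=\alpha(\rho)-t+N\,\xi(w),\qquad w=2t+x-6 .
\]
Write $\Gamma=\{t=\min(\rho,2)\}$. The function $\Omega$ is smooth and convex on $\mathbb R^4$. It is positive on $M\cup\Gamma$, except that it vanishes on
\[
Z=\{1\leq t=\rho\leq 2\}.
\]

\begin{itemize}
\item {\em Causality and curvature.} $M$ is a past set of Minkowski space, so it is globally hyperbolic. For null $v$ we have $\Ric_g(v,v)=2\Omega^{-1}\operatorname{Hess}_\eta\Omega(v,v)\geq0$.

\item {\em Null infinity.} Every future-inextendible causal curve converges to a point $q\in\Gamma$, and its past is the Minkowski past $I^-(q)$. So the future c-boundary is $\Gamma$. Its topology is the Euclidean one: if $I^-(q_k)$ has chronological limit $I^-(q)$, then $q_k$ is bounded, and maximality of $I^-(q)$ in the upper limit forces every accumulation point to be $q$. The converse is immediate.

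A null line ending at $q$ has $g$-affine length $\int\Omega^{-2}dt$, which is infinite exactly when $\Omega(q)=0$. Hence $\J=Z$.

\item {\em $\J$ is ample.} $Z$ is connected and non-compact, while its intersection with the Minkowski causal future of a compact set is compact.

\item {\em No horizon is complete.} Let $q=(t_0,t_0\cos\phi,t_0\sin\phi,z_0)\in Z$. The null line $s\mapsto(s,s\cos\phi,s\sin\phi,z_0)$, $-1\leq s<0$, lies in $M$ and is a generator of $\partial I^-(q)$. It ends at $(0,0,0,z_0)\in\Gamma\setminus Z$, so it is incomplete.

\item {\em $\J$ is weakly past-complete.} If $t_0>1$, choose $p\in I^-(q)$ with $t(p)>1$. A null ray $\gamma$ with $p\in I^-(\gamma)\subset I^-(q)$ ends on $\Gamma\cap J^-(q)\cap\{t>1\}\subset Z$, so it is complete. Thus the locally past-complete points are dense in $Z$.

\item {\em There are closed trapped surfaces.} The part $x>3$ of the spacelike hyperplane $\{w=1\}$ lies in $M$, and it contains $\eta$-round spheres of any radius $R$. For the metric $\xi(w)^{-2}\eta$, their null expansions are positive multiples of $\pm R^{-1}-\sqrt3\,\xi'(1)/\xi(1)$. Fix a sphere for which both are negative. Near it, $\Omega/N\to\xi(w)$ in $C^1$ as $N\to\infty$. So the sphere is trapped for $g$ when $N$ is large.
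\end{itemize}

Corollary \ref{hidden} places every closed trapped surface of this spacetime in the interior of its black hole, whereas \cite[Corollary 5.9]{CFH} does not apply.

\end{document}
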